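\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\st}{st}
\newcommand{\RP}{\mathbb{RP}^2}
\newcommand{\E}{\mathbb{E}}

\title{A short proof of a characterization of normal 3-pseudomanifolds with relatively small $g_2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be a normal $3$-pseudomanifold with $g_2(K)\le g_2(\lk(t))+9$ for some vertex $t$. Basak, Gupta and Sarkar showed that $K$ can be built from boundary complexes of $4$-simplices by six kinds of local operations, provided that $K$ has one singularity, or two singularities one of which is of type $\RP$. We give a short proof, which needs no hypothesis on the singularities. A random ordering of the vertices yields a spanning tree from which every edge of $K$ is reached by closing triangles. Contracting this tree in a subdivision of $K$ leaves a handlebody with its boundary coned off. The fundamental group shows that the constant $9$ is best possible.
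\end{abstract}

\noindent{\small {\em MSC 2020\,:} Primary 05E45; Secondary 05D40, 57Q15.}

\section{Introduction}

A $d$-dimensional simplicial complex with $f_0$ vertices and $f_1$ edges has the invariant $g_2=f_1-(d+1)f_0+\binom{d+2}{2}$. Small values of $g_2$ restrict the topology. Walkup \cite{Walkup} proved in 1970 that a closed connected triangulated $3$-manifold with $g_2\le 9$ is a sphere. For a normal $3$-pseudomanifold $K$, the rigidity theory of Kalai \cite{Kalai} and Fogelsanger \cite{Fogelsanger} gives $g_2(K)\ge g_2(\lk(t))$ for each vertex $t$. Basak and Swartz \cite{BS} introduced vertex and edge foldings and used them to study the case of equality.

Basak, Gupta and Sarkar \cite[Theorem 1.1]{BGS} treated the range $g_2(K)\le g_2(\lk(t))+9$, for $K$ with one singularity, or with two singularities one of which is an $\RP$-singularity. They showed that $K$ arises from boundary complexes of $4$-simplices through connected sums, bistellar $1$-moves, edge contractions, edge expansions, vertex foldings and edge foldings, and that the bound is sharp. Their proof extends Walkup's discharging argument, and treats the singular links with $8$, $9$ and $10$ vertices by case analysis and linear programming. It also relies on Walkup's theorem, on rigidity, and on the unfolding lemmas of \cite{BS}.

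The proof given here uses none of these. It replaces the discharging by an average over vertex orderings, an idea with its own history. The averages are the $\mu$-numbers of Bagchi and Datta \cite{BD}, which build on the Morse theory of Brehm and K\"uhnel \cite{BK}. They were bounded for $3$-manifolds by Burton, Datta, Singh and Spreer \cite{BDSS}, and for normal pseudomanifolds by Murai \cite{Murai}. The closest earlier work is that of Murai and Novik, who obtained a relative bound \cite{MN1} and used $\mu$-numbers to bound the rank of the fundamental group \cite{MN2}. Our inequality \eqref{eq:mean} is in substance their relative bound, which they derive from graded Betti numbers. We prove it from scratch by contracting edges, in an induction modelled on Fogelsanger's treatment of minimal cycles \cite{Fogelsanger} and on Whiteley's vertex splitting \cite{Whiteley}. We then use a single good ordering to construct $K$. For this step we cite only general facts of PL topology (Propositions \ref{prop:LN} and \ref{prop:PL}), none of which involves face numbers. The result contains \cite[Theorem 1.1]{BGS}.

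\begin{theorem}\label{thm:main}
Let $K$ be a normal $3$-pseudomanifold having a vertex $t$ with $g_2(K)\le g_2(\lk(t))+9$. Then $K$ can be built from boundary complexes of $4$-simplices by connected sums, bistellar $1$-moves, edge contractions, edge expansions and vertex foldings.

The statement fails with $10$ in place of $9$, even if edge foldings are allowed too. It fails both among complexes with exactly one singularity and among complexes with exactly two singularities, one of which is an $\RP$-singularity.
\end{theorem}

\section{Preliminaries}

All complexes are finite and simplicial. We write $V(K)$ for the vertex set of $K$, $K[W]$ for the subcomplex induced on $W$, $\star$ for the join, $\lk$ and $\st$ for links and closed stars, and $d(v)$ for the degree of a vertex. The first two barycentric subdivisions of $K$ are $K'$ and $K''$. A complex is \emph{flag} if each clique of its graph spans a face. For example, $K'$ is flag.

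A \emph{normal $3$-pseudomanifold} is a connected complex in which every vertex link is a closed connected surface. A vertex is \emph{singular} if its link is not a sphere, and is an \emph{$\RP$-singularity} if its link is a projective plane. A closed surface has $g_2=f_1-3f_0+6=6-3\chi$. Since $\st(t)$ is the cone over $\lk(t)$, counting its vertices and edges gives
\begin{equation}\label{eq:rel}
g_2(K)-g_2(\lk(t))=f_1(K\setminus\st(t))-4f_0(K\setminus \st(t)).
\end{equation}
For a triangulated $3$-manifold $H$ with connected boundary, $\widehat H$ denotes the union of $H$ and a cone over $\partial H$. Handlebodies need not be orientable.

\begin{definition}[\cite{BGS,BS}]\label{def:ops}
The following operations act on normal $3$-pseudomanifolds.
\begin{enumerate}[$(A)$]
\item A \emph{connected sum} identifies two facets from disjoint complexes and deletes the identified facet. The invariant $g_2$ is additive under this operation.
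\item A \emph{bistellar $1$-move} replaces $abc\star\partial(uw)$ by $uw\star\partial(abc)$, where $uw$ is not an edge.
\item An \emph{edge contraction} identifies the ends of an edge $uw$ with $\lk(u)\cap\lk(w)=\lk(uw)$.
\item Let $S$ be an induced cycle of $\lk(x)$ that cuts it into two surfaces $L_1$ and $L_2$. An \emph{edge expansion} replaces $\st(x)$ by $(u\star L_1)\cup(w\star L_2)\cup(uw\star S)$, with $u$ and $w$ new. As in \cite[Definition 2.1]{BGS}, neither $L_i$ is required to be a disc.
\item Let two facets $\sigma_1,\sigma_2$ meet in a vertex or an edge $\rho$, and let $\psi:\sigma_1\to\sigma_2$ be a bijection fixing each vertex of $\rho$. Suppose that, for each other vertex $y$ of $\sigma_1$, every path of length at most two from $y$ to $\psi(y)$ meets $\rho$. Identifying $\sigma_1$ with $\sigma_2$ by $\psi$ and deleting this facet is a \emph{vertex folding} or an \emph{edge folding}, respectively.
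\end{enumerate}
\end{definition}

If $\lk(uw)$ is an induced subcomplex, then a contraction at $uw$ is undone by an expansion along $\lk(uw)$. We write $K\rightsquigarrow L$ if $L$ can be obtained from $K$ by operations $(B)$, $(C)$, $(D)$ and connected sums with boundary complexes of $4$-simplices.

The first result we quote is a form of Alexander's theorem on stellar moves.

\begin{proposition}[{\cite[Theorem 1.2]{LN}}]\label{prop:LN}
Any two PL homeomorphic flag complexes are joined by a sequence of stellar subdivisions at edges and their inverses in which every complex is flag.
\end{proposition}

\begin{proposition}[{\cite[Chapter 3]{RS}, \cite[Chapter 2]{Hempel}}]\label{prop:PL}
If a compact polyhedron in the interior of a PL $3$-manifold collapses to a connected graph, then its regular neighbourhoods are handlebodies. Two handlebodies of the same genus are PL homeomorphic if both are orientable or both are non-orientable.
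\end{proposition}

\begin{lemma}\label{lem:moves}
If the normal $3$-pseudomanifolds $K$ and $L$ are PL homeomorphic, then $K\rightsquigarrow L$.
\end{lemma}

\begin{proof}
A stellar subdivision at a face $\sigma$ is undone by contracting an edge from the new vertex to a vertex of $\sigma$. Hence $L'\rightsquigarrow L$.

Subdividing a tetrahedron is a connected sum with the boundary of a $4$-simplex. To subdivide a triangle, subdivide a tetrahedron containing it and then make a bistellar $1$-move at the triangle. Subdividing an edge $uw$ whose link is induced is an expansion at $u$ along $\lk(uw)$. Once all tetrahedra and then all triangles of $K$ are subdivided, the link of each original edge is an induced cycle of barycentres. Hence $K\rightsquigarrow K'$. Finally, all links in a flag complex are induced, so Proposition \ref{prop:LN} gives $K'\rightsquigarrow L'$.
\end{proof}

\section{A lower bound on $g_2$ for normal 3-pseudomanifolds}

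We first bound the number of components of a random induced subgraph of a surface. Fix $p\in[0,1]$ and put $q=1-p$. For a graph $G$, let $W$ contain each vertex independently with probability $p$. For $A\subseteq V(G)$, let $\phi(G,A)$ be the expected number of components of $G[W]$ that are disjoint from $A$.

\begin{lemma}\label{lem:phi}
\begin{enumerate}[$(i)$]
\item If $A\subseteq B\subseteq V(G)$, then $\phi(G,A)\le\phi(G[B],A)+\phi(G,B)$.
\item Let $uw$ be an edge with $u\notin A$ whose ends have at least two common neighbours. Let $G/uw$ be the graph obtained by merging $u$ into $w$. Then $\phi(G,A)\le\phi(G/uw,A)+pq^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ A component of $G[W]$ that misses $A$ either misses $B$ or contains a component of $G[W\cap B]$ that misses $A$.

$(ii)$ Add a vertex $r$ adjacent to all of $A$. The number of components missing $A$ is then one less than the number of components of the graph induced on $W\cup\{r\}$. Condition on $W_0=W\setminus\{u,w\}$. For $X\subseteq\{u,w\}$, let $c_X$ be the number of components on $W_0\cup X\cup\{r\}$. In $G/uw$ the corresponding number is $c_{uw}$ or $c_\emptyset$, according as the merged vertex is chosen or not. So the two conditional expectations differ by
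\[
\bigl(q^2c_\emptyset+pq(c_u+c_w)+p^2c_{uw}\bigr)-(qc_\emptyset+pc_{uw})
=pq\,(c_u+c_w-c_\emptyset-c_{uw})=pq\,(1-k),
\]
where $k$ counts the components on $W_0\cup\{r\}$ that are adjacent to both $u$ and $w$. We have $k\ge1$ unless $W_0$ misses both of two fixed common neighbours, which has probability $q^2$.
\end{proof}

Call a set $B$ with $A\subseteq B\subseteq V(G)$ \emph{good over $A$} if $\phi(G[B],A)\le|B\setminus A|\,pq^3$. The set $A$ is good over itself. By Lemma \ref{lem:phi}$(i)$, if $B$ is good over $A$ and $C$ is good over $B$, then $C$ is good over $A$.

A \emph{$2$-chain} of $G$ is a sum of $3$-cliques of $G$ with coefficients modulo $2$. For a $2$-chain $Z$, let $Z[B]$ be the sum of those of its triangles that lie in $G[B]$.

\begin{lemma}\label{lem:chain}
Let $Z$ be a $2$-chain of $G$ whose boundary lies in $G[A]$, and let $B$ be maximal among the sets that are good over $A$. Then $\partial(Z[B])=\partial Z$.
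\end{lemma}

\begin{proof}
We use induction on $|V(G)|$. After replacing $A$ by $B$ and $Z$ by $Z+Z[B]$, we may assume that $A$ is the only good set over $A$ and that $Z[A]=0$. We must show that $\partial Z=0$.

If $Z\neq0$, choose an edge $uw$ of one of its triangles with $u\notin A$. This edge is not in $\partial Z$, so it lies in at least two triangles of $Z$. Let $\pi:G\to G/uw$ be the quotient map, which acts on chains by sending degenerate simplices to $0$. It is the identity on $A$, so $\partial\pi Z=\pi\partial Z=\partial Z$. In $G/uw$ take a maximal good set $\bar C$ over $A$, and put $C=\pi^{-1}(\bar C)$. Then $C\ne V(G)$, for otherwise Lemma \ref{lem:phi}$(ii)$ would make $V(G)$ good over $A$.

We have $\pi(Z[C])=(\pi Z)[\bar C]$. By the induction hypothesis for $G/uw$, the $1$-cycle $z=\partial(Z[C])+\partial Z$ of $G[C]$ therefore satisfies $\pi z=0$. Thus $z$ consists of pairs of edges $ux,wx$, and possibly $uw$. Let $Y$ be the sum of the triangles $uwx$ over these pairs. Then $z+\partial Y$ is a $1$-cycle with at most one edge, so $z=\partial Y$.

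Now $Z[C]+Y$ is a $2$-chain of the smaller graph $G[C]$. Its boundary is $\partial Z$, and it has no triangle in $G[A]$. In $G[C]$, too, $A$ is the only good set over $A$. The induction hypothesis for $G[C]$ gives $\partial Z=0$.
\end{proof}

\begin{corollary}\label{cor:surface}
Let $G$ be the graph of a closed connected triangulated surface, and let $A$ contain the vertices of a facet. Then $\phi(G,A)\le|V(G)\setminus A|\,pq^3$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:chain} to the sum $Z$ of all facets. Then $Z[B]$ is a non-zero $2$-cycle of the surface. So it equals $Z$, and $B=V(G)$.
\end{proof}

\begin{definition}\label{def:gen}
A spanning subgraph $T$ of a complex $K$ \emph{generates} $K$ if the edges outside $T$ can be listed as $e_1,\dots,e_k$ so that each $e_i$ lies in a triangle $\tau_i\in K$ whose other two edges belong to $T\cup\{e_1,\dots,e_{i-1}\}$.
\end{definition}

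Adding $e_i$ never joins two components. So a graph that generates a connected complex is connected.

\begin{theorem}\label{thm:bound}
Let $t$ be a vertex of a normal $3$-pseudomanifold $K$. Then $K$ is generated by a graph $T$ with
\[
g_2(K)\ge g_2(\lk(t))+10\,\bigl(f_1(T)-f_0(T)+1\bigr).
\]
\end{theorem}

\begin{proof}
Give $t$ height $0$, and give the other vertices independent uniform heights in $(0,1)$. For $v\ne t$, the \emph{lower link} of $v$ is the subcomplex of $\lk(v)$ induced on the vertices below $v$. Let $c(v)$ be its number of components. Given that $v$ has height $p$, each neighbour other than $t$ lies below $v$ independently with probability $p$. We apply Corollary \ref{cor:surface} to $\lk(v)$ and integrate over $p$, using $\int_0^1pq^3\,dp=1/20$.

Suppose that $v\notin\st(t)$, and let $A$ be the vertex set of a facet of $\lk(v)$. One component of the lower link meets $A$ with probability $1-q^3$, and otherwise none does. Hence
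\[
\E[c(v)-1]\le-\frac14+\frac{d(v)-3}{20}=\frac{d(v)-8}{20}.
\]

Suppose that $v\in\lk(t)$, and let $A$ consist of $t$ and the vertices of $\lk(tv)$. Exactly one component of the lower link meets $A$, namely that of $t$. The components missing $A$ do not depend on whether $t$ is present, because all neighbours of $t$ in $\lk(v)$ lie in $A$. Hence $\E[c(v)-1]\le|V(\lk(v))\setminus A|/20$. The numerator is the number of edges at $v$ that are not in $\st(t)$.

In the sum over $v$, each edge outside $\st(t)$ is counted twice. By \eqref{eq:rel},
\begin{equation}\label{eq:mean}
\E\sum_{v\ne t}\bigl(c(v)-1\bigr)\le\frac{2f_1(K\setminus\st(t))-8f_0(K\setminus\st(t))}{20}=\frac{g_2(K)-g_2(\lk(t))}{10}.
\end{equation}
Fix distinct heights for which the sum is at most its mean. Form $T$ by joining each $v\neq t$ to one vertex in each component of its lower link. The sum then equals $f_1(T)-f_0(T)+1$.

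To see that $T$ generates $K$, treat the vertices in order of increasing height. When $v$ is reached, all edges among lower vertices are present. If $vx$ is present and $xy$ is an edge of the lower link of $v$, then the triangle $vxy$ lets us add $vy$. Walking through each component of the lower link, we obtain all edges from $v$ to lower vertices.
\end{proof}

\section{Normal 3-pseudomanifolds generated by a tree}

We now pass from a generating tree to a handlebody. Collapsing a dual complex, as we do here, is a standard device; compare \cite{BZ}. For a non-empty face $\sigma$ of $K$, the \emph{dual cell} $\sigma^*\subseteq K'$ consists of the chains of faces containing $\sigma$. It is a ball of dimension $3-\dim\sigma$ unless $\sigma$ is a singular vertex.

\begin{lemma}\label{lem:tree}
Let a normal $3$-pseudomanifold $K$ be generated by a tree $T$. Then there is a triangulated handlebody $H$ with $K''\rightsquigarrow\widehat H$ and $\widehat H\rightsquigarrow K''$. Its boundary is a connected sum of the vertex links of $K$.
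\end{lemma}

\begin{proof}
Let $T^*$ be the union of the cells $\sigma^*$ with $\sigma\notin T$. It is connected, since the dual graph of $K$ is. Its $2$-cells are $e_1^*,\dots,e_k^*$, in the notation of Definition \ref{def:gen}. Among $e_i^*,\dots,e_k^*$, only $e_i^*$ contains the $1$-cell $\tau_i^*$. So we can collapse $e_i^*$ from $\tau_i^*$ for $i=1,\dots,k$ in turn, and $T^*$ collapses to a graph.

The complexes $T'$ and $T^*$ are induced in $K'$ on complementary sets of vertices. The derived neighbourhood of $T^*$ is therefore $H=K''[V(K'')\setminus V(T'')]$. It lies in the $3$-manifold $|K|\setminus V(K)$, so it is a handlebody by Proposition \ref{prop:PL}. Its boundary consists of the faces of $H$ that lie in the link of a vertex of $T''$. Hence identifying all vertices of $T''$ turns $K''$ into $\widehat H$. We carry out this identification one edge at a time.

Put $R=T''$, and for a non-empty face $\alpha\in H$ put $R_\alpha=R\cap\lk(\alpha)$. Such an $\alpha$ is a chain $s_0<\dots<s_j$ of faces of $K'$ outside $T'$, and $R_\alpha$ is the subdivision of the face $s_0\cap T'$ of $s_0$. Thus:
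\begin{itemize}
\item[$(*)$] $R$ is an induced tree, and each $R_\alpha$ is a subtree (possibly empty) that equals $R_x$ for some vertex $x$ of $\alpha$.
\end{itemize}
Identifying the ends of an edge of $R$ leaves $H$ unchanged and replaces $R$ and each $R_\alpha$ by their images. So $(*)$ holds at every stage.

Let $uw$ be an edge of $R$ at some stage. A non-empty face $\alpha\in\lk(u)\cap\lk(w)$ has no vertex in the induced tree $R$, so $\alpha\in H$. The subtree $R_\alpha$ contains $u$ and $w$, hence $uw$. So $\alpha\in\lk(uw)$, and $uw$ can be contracted. Next, if every vertex $x$ of a face $\alpha$ lies in $\lk(uw)$, then $\alpha\in H$ and $uw\in R_x$ for each such $x$. By $(*)$, $uw\in R_\alpha$. So $\lk(uw)$ is induced, and the contraction is undone by an expansion.

Finally, the link of the merged vertex is a connected sum of $\lk(u)$ and $\lk(w)$, and the other vertices of $R$ keep their links up to relabelling. As $T''$ contains every vertex of $K$ and its other vertices are non-singular, the last assertion follows.
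\end{proof}

\begin{lemma}\label{lem:model}
Every handlebody of genus $n$ has a triangulation $H_0$ with all edges on the boundary, such that $\widehat H_0$ is obtained by $n$ vertex foldings from a connected sum of boundary complexes of $4$-simplices.
\end{lemma}

\begin{proof}
Let $Q$ be the $3$-ball with facets $\{i,i+1,i+2,i+3\}$ for $0\le i\le20n$. All its edges lie on $\partial Q$. With cone point $t$, the complex $\widehat Q=\partial(t\star Q)$ is a connected sum of boundary complexes of $4$-simplices. The $2n$ boundary triangles $\{i,i+1,i+3\}$ with $i=10,20,\dots,20n$ are at mutual distance at least $3$ in $Q$. Identify them in pairs, one pair at a time. The unused triangles stay at mutual distance at least $3$, and all edges stay on the boundary.

Identifying $\tau_1$ with $\tau_2$ adds a handle, which is orientable or not according to the bijection chosen. On the coned complex it is the vertex folding of $t\star\tau_1$ onto $t\star\tau_2$. By Proposition \ref{prop:PL}, every handlebody of genus $n$ arises in this way.
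\end{proof}

The last lemma is what makes the bound sharp.

\begin{lemma}\label{lem:pi1}
Applied to simply connected complexes, each operation in Definition \ref{def:ops} yields a simply connected complex.
\end{lemma}

\begin{proof}
Deleting an open $3$-cell does not change $\pi_1$, and collapsing a contractible subcomplex to a point does not change the homotopy type. So a connected sum gives the free product of the fundamental groups. A bistellar move preserves $|K|$. In an edge contraction, the stars of $u$ and $w$ are cones meeting in the cone $\st(uw)$. Their union is contractible and is replaced by the star of the merged vertex, with the same quotient space. An expansion is the inverse of a contraction. A folding likewise replaces the contractible complex $\sigma_1\cup\sigma_2$ by a simplex, with the same quotient space, and then deletes an open $3$-cell.
\end{proof}

\noindent{\em Proof of Theorem \ref{thm:main}.}
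The connected graph $T$ of Theorem \ref{thm:bound} satisfies $f_1(T)-f_0(T)+1\le 9/10$, so it is a tree. Let $H$ be the handlebody of Lemma \ref{lem:tree}, and let $H_0$ be the triangulation of $|H|$ given by Lemma \ref{lem:model}. Then $\widehat H_0$ and $\widehat H$ are PL homeomorphic, and Lemmas \ref{lem:moves} and \ref{lem:tree} give
\[
\widehat H_0\rightsquigarrow\widehat H\rightsquigarrow K''\rightsquigarrow K.
\]
Since $\widehat H_0$ is built by connected sums and vertex foldings, this proves the first assertion.

For sharpness we use examples of the kind given in \cite{BGS}. We first find a complex $K_0$ with the required singularities, all of whose edges lie in the star of a vertex $t$. For one singularity, take $K_0=\widehat H_0$ with $H_0$ of positive genus and $t$ the cone point.

For two singularities, let $D$ be a long strip of triangles $\{i,i+1,i+2\}$. Identify its two end edges to form a M\"obius band $P$, and put
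\[
\Sigma=(\partial(ts)\star P)\cup(ts\star\partial P).
\]
This is an edge folding at $ts$ of $\partial(ts\star D)$, which is a connected sum of boundary complexes of $4$-simplices. The links of $t$ and $s$ are projective planes, the other links are spheres, and every edge lies in $\st(t)$. Take $K_0=\Sigma\,\#\,\widehat H_0$, where $H_0$ has any genus $m-1\ge0$ and its cone point is identified with $t$. Then $\lk(s)$ is a projective plane and $\lk(t)$ is a connected sum of $2m-1$ projective planes.

In both cases $g_2(K_0)=g_2(\lk(t))$ by \eqref{eq:rel}. Let $X$ be obtained from $\partial(ts\star D)$, after subdividing facets if necessary, by identifying two facets at distance at least $3$ and deleting the identified facet. This starts from a sphere with $g_2=0$ and loses four vertices and six edges. So $X$ is a $3$-manifold with $g_2(X)=10$ and $\pi_1(X)\cong\mathbb Z$. The complex $K=K_0\,\#\,X$ has the same singularities as $K_0$ and satisfies $g_2(K)=g_2(\lk(t,K))+10$. It is not simply connected, so by Lemma \ref{lem:pi1} it cannot be built from boundary complexes of $4$-simplices by the operations of Definition \ref{def:ops}. \hfill$\Box$

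\medskip

The same tree gives the topological statement of \cite{BGS} for one singularity, and also Walkup's theorem.

\begin{corollary}
Let $K$ be as in Theorem \ref{thm:main}, and suppose that every vertex other than $s$ is non-singular. Then $|K|$ is a handlebody with its boundary coned off at $s$.
\end{corollary}

\begin{proof}
Take the vertices $v\ne s$ in order of their distance from $s$ in $T$. Collapse the ball $v^*$ from the face dual to the edge of $T$ that leads from $v$ towards $s$. This collapses $\bigcup_{v\ne s}v^*$ to $T^*$, and so to a graph. The derived neighbourhood of this union is the complement of the open star of $s$ in $K''$. It is a handlebody by Proposition \ref{prop:PL}.
\end{proof}

\begin{remark}
The number of vertex foldings in our construction is the genus of $H$, which is $\frac16\sum_vg_2(\lk(v))$ by Lemma \ref{lem:tree}. For one singularity this is the number found in \cite[Section 4]{BGS}.

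Suppose next that the singular links are $\RP$ and a connected sum of $2m-1$ copies of $\RP$. Lemma \ref{lem:tree} applies both to $K$ and to the complex $K_0=\Sigma\,\#\,\widehat H_0$ above, and each time gives a non-orientable handlebody of genus $m$. So $K_0\rightsquigarrow K$. Thus $K$ can also be built with exactly $m-1$ vertex foldings and one edge folding, as stated in \cite[Section 5]{BGS}.

In this case one of our expansions splits a singular vertex into two singular vertices, which Definition \ref{def:ops}$(D)$ permits. The proof in \cite{BGS} undoes an edge folding instead, and so also carries information about the homeomorphism type of $|K|$. That information is not part of \cite[Theorem 1.1]{BGS}, and we do not recover it.
\end{remark}

{\small
\begin{thebibliography}{99}

\bibitem{BD} B. Bagchi and B. Datta, On stellated spheres and a tightness criterion for combinatorial manifolds, {\em European J. Combin.} {\bf 36} (2014), 294--313.

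\bibitem{BGS} B. Basak, R. K. Gupta and S. Sarkar, A characterization of normal $3$-pseudomanifolds with at most two singularities, arXiv:2104.03751.

\bibitem{BS} B. Basak and E. Swartz, Three-dimensional normal pseudomanifolds with relatively few edges, {\em Adv. Math.} {\bf 365} (2020), 107035.

\bibitem{BZ} B. Benedetti and G. M. Ziegler, On locally constructible spheres and balls, {\em Acta Math.} {\bf 206} (2011), 205--243.

\bibitem{BK} U. Brehm and W. K\"uhnel, Combinatorial manifolds with few vertices, {\em Topology} {\bf 26} (1987), 465--473.

\bibitem{BDSS} B. A. Burton, B. Datta, N. Singh and J. Spreer, Separation index of graphs and stacked $2$-spheres, {\em J. Combin. Theory Ser. A} {\bf 136} (2015), 184--197.

\bibitem{Fogelsanger} A. Fogelsanger, {\em The generic rigidity of minimal cycles}, Ph.D. thesis, Cornell University, 1988.

\bibitem{Hempel} J. Hempel, {\em $3$-Manifolds}, Ann. of Math. Studies {\bf 86}, Princeton University Press, 1976.

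\bibitem{Kalai} G. Kalai, Rigidity and the lower bound theorem I, {\em Invent. Math.} {\bf 88} (1987), 125--151.

\bibitem{LN} F. H. Lutz and E. Nevo, Stellar theory for flag complexes, {\em Math. Scand.} {\bf 118} (2016), 70--82; arXiv:1302.5197.

\bibitem{Murai} S. Murai, Tight combinatorial manifolds and graded Betti numbers, {\em Collect. Math.} {\bf 66} (2015), 367--386.

\bibitem{MN1} S. Murai and I. Novik, Face numbers of manifolds with boundary, {\em Int. Math. Res. Not.} (2017), 3603--3646; arXiv:1509.05115.

\bibitem{MN2} S. Murai and I. Novik, Face numbers and the fundamental group, {\em Israel J. Math.} {\bf 222} (2017), 297--315; arXiv:1606.02550.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, {\em Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Walkup} D. W. Walkup, The lower bound conjecture for $3$- and $4$-manifolds, {\em Acta Math.} {\bf 125} (1970), 75--107.

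\bibitem{Whiteley} W. Whiteley, Vertex splitting in isostatic frameworks, {\em Structural Topology} {\bf 16} (1990), 23--30.

\end{thebibliography}
}
\end{document}
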